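\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsfonts,amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Nonperturbative theory of local light diffusion in semi-infinite localized media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local diffusion of light is studied without approximation in a half-space of any dimension, filled with a random-phase network of scatterers and illuminated from outside. We prove that the depth-dependent diffusion coefficient $D(z)$ is positive at any disorder and stays away from zero at the interface. If the bulk is localized, then $c^z\le D(z)\le Cz^3e^{-z/\xi}$ in the static limit, where $\xi$ is the decay length of the typical transmission. At absorption rate $\eta$ the exponential bound extends to the depth $\xi\ln(1/\eta)$, where its rate is attained. The albedo is $1-[2\xi+o(1)]\eta\ln(1/\eta)$, and the coherent backscattering cone is rounded.
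\end{abstract}

\maketitle

\section{Introduction}

Interference of multiply scattered waves can arrest the diffusion of light \cite{John}. Optical samples are open, however, and are probed from outside. The coherent backscattering (CBS) cone, the albedo and the tail of a reflected pulse are all decided in a boundary layer, where localization competes with escape through the interface.

Van Tiggelen, Lagendijk and Wiersma \cite{TLW} proposed to describe this layer by a diffusion coefficient $D(z)$ that depends on the depth $z$. In a localized half-space their self-consistent equations give an exponential profile and a rounded CBS cone. The dynamic version \cite{ST} predicts that reflected pulses decay as $t^{-2}$ in three dimensions, as they do in one dimension and in waveguides \cite{White}. The position dependence has since been computed numerically and measured \cite{Payne}.

The microscopic support for this picture is narrower. Tian \cite{Tian} derived local diffusion at one loop from the supersymmetric $\sigma$ model, and left open what happens deeper than the localization length $\xi$. The diagrammatic derivation \cite{CS} imposes self-consistency. For quasi-one-dimensional samples, Tian, Cheung and Zhang \cite{TCZ} went to two loops and reached an exponential law by extrapolating a scaling function; see also Ref.~\onlinecite{Huang}. Exact solutions exist for a single channel \cite{Gazaryan,NY}. They show that $D$ depends on the position of an internal source \cite{NY}, so we consider external illumination, as in the experiments. For a two- or three-dimensional half-space we know of no controlled result beyond perturbation theory. It is not even evident that Fick's law defines a positive $D$.

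Here we treat the problem nonperturbatively in every dimension $d$, for a network model of wave scattering \cite{network} with absorption rate $\eta$. We obtain three results.

(i) At any disorder the mean intensity obeys a local diffusion equation with $0<D(z)<\infty$. The extrapolation length is bounded below uniformly in $\eta$. This is the nonperturbative counterpart of the finding \cite{Tian} that the interface escapes the scaling proposed in Ref.~\onlinecite{BK}.

(ii) In a localized medium $D(z)$ decays exponentially, at every depth and at least at the rate $1/\xi$. The bound covers the static limit and the boundary layer $z<\xi\ln(1/\eta)$, and at the end of this layer it is sharp. Localization enters through the standard fractional-moment condition on the bulk. We verify this condition for strong backscattering in every $d$, and for reciprocal bars of any width at any disorder.

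(iii) The mean intensity is asymptotically a step at depth $\xi\ln(1/\eta)$. This fixes the height of the CBS cone and gives the $t^{-2}$ law, in logarithmic mean, with the exact amplitude $2\xi$.

Section~\ref{formalism} sets up the formalism, and Sec.~\ref{local} proves (i). Section~\ref{resonances} studies the resonances that carry light deep into the medium. They are used in Sec.~\ref{localized} to prove (ii) and (iii). Section~\ref{conclusion} concludes. Appendix~\ref{appxi} constructs $\xi$, and Appendix~\ref{apploc} verifies the localization condition.

\section{Network formalism}
\label{formalism}

\subsection{Model}

The scatterers (nodes) occupy the points $(z,x)\in\mathbb Z\times\mathbb Z^{d-1}$ whose coordinates all have the same parity. Each is joined to its $2^d$ diagonal neighbors by single-mode bonds of unit travel time. For a bar, $x$ is taken modulo an even integer $\ge4$. Bond layer $z$ lies between node layers $z$ and $z+1$. A bond $b$ carries two amplitudes, $b_+$ moving to larger $z$ and $b_-$ moving to smaller $z$. We write $P_b$ and $P_z$ for the projectors on a bond and on a layer. The end of a bond at a node is called a port.

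The unitary scattering matrices $S$ of the nodes are independent and identically distributed. We make two assumptions.

(A1) The law of $S$ is invariant under $S\to\Theta S\Theta$ for every diagonal unitary $\Theta$, under transposition, and under reflection of each coordinate axis.

(A2) For some $\kappa>0$, all entries of $S$ have modulus at least $\kappa$, and both transmission blocks in the $z$ direction have singular values at least $\kappa$.

The first invariance says that optical lengths fluctuate by more than a wavelength. Reciprocal media ($S=S^T$) are included, as are media without time-reversal symmetry. Since $\kappa$ may be small, weak scattering is included too.

The propagation operator and the Green function are
\begin{equation}
U=e^{-\eta/2}\bigoplus S,\qquad G=(1-U)^{-1},\qquad 0<\eta\le1 .
\end{equation}
A deleted node absorbs everything and emits nothing. The half-space consists of the node layers $z\ge1$, and the bonds of layer $0$ are its leads. The projector on outgoing lead amplitudes is $P_{\rm out}$. Brackets denote the disorder average, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $\delta_e$ is a unit source on the directed bond $e$. Constants $c,C$ depend only on the medium.

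\subsection{Two elementary rules}

{\it Phase rule.} Choose a set of ports, and multiply the corresponding rows and columns of the matrices $S$ by $w$, with $|w|\le1$. The value $w=0$ closes these ports. All amplitudes are analytic in $w$, and by (A1) their law does not depend on $\arg w$. For a vector or matrix of amplitudes $f(w)=\sum_{p\ge p_0}f_pw^p$ and $s>0$ we obtain
\begin{equation}
\av{\|f(1)\|_2^2}=\sum_p\av{\|f_p\|_2^2},\qquad
\av{\ln\|f(1)\|}\ge\av{\ln\|f_{p_0}\|},\qquad
\av{\|f(1)\|^s}\ge\av{\|f_{p_0}\|^s}.
\label{phase}
\end{equation}
The equality is Parseval's. The inequalities express the subharmonicity of $\ln\|w^{-p_0}f\|$, a device due to Herman \cite{Herman}. All three remain true with the unaffected nodes held fixed. If all ports are chosen, $|w|<1$ amounts to extra absorption. Hence these averages do not increase with $\eta$.

{\it Transfer rule.} By (A2), the node equations can be solved for the amplitudes on one side in terms of those on the other. Any solution $\psi$ of the equations of node layer $z$ satisfies
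\begin{equation}
\Lambda^{-1}\|P_{z-1}\psi\|\le\|P_z\psi\|\le\Lambda\|P_{z-1}\psi\|,\qquad\Lambda=3/\kappa .
\label{transfer}
\end{equation}

\subsection{Localization length}

We call the medium localized if, for some $s\in(0,1)$ and $\mu>0$, the infinite network satisfies the Aizenman--Molchanov condition \cite{AM,Joye}
\begin{equation}
\av{|G(e,e')|^s}\le Ce^{-\mu|e-e'|}\qquad\text{uniformly in }\eta .
\label{L}
\end{equation}
By Eq.~(\ref{phase}), this bound survives the deletion of nodes.

Let $T_n$ be the total transmission of a slab of $n$ node layers illuminated through one lead. Put $\ell_n(\eta)=\av{\ln T_n}$ and $\ell_n=\lim_{\eta\to0}\ell_n(\eta)=\sup_\eta\ell_n(\eta)$. Appendix~\ref{appxi} shows that Eq.~(\ref{L}) implies the existence of
\begin{equation}
1/\xi=-\lim_{n\to\infty}\ell_n/n\in(0,\infty).
\label{xi}
\end{equation}
Thus $\xi$ is the usual decay length of the typical transmission.

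We shall need the effect of adding layers. Suppose that a part of the network, bounded by a plane of leads, emits a wave $v\ne0$ through them. Attach $m$ further node layers, and let $v'$ be the wave emitted then. With the inner part held fixed, $X=\ln(\|v'\|^2/\|v\|^2)$ obeys
\begin{equation}
X\ge-\ln(4\Lambda^{2m}),\qquad\av{e^X}\le1,\qquad\av X\ge\ell_m(\eta)-c_0 ,
\label{step}
\end{equation}
where $c_0$ is an absolute constant.

To prove this, write $v'=t(1-\rho r)^{-1}v$. Here $t$ and $r$ are the transmission and reflection operators of the added slab, and $\rho$ is the reflection operator of the inner part. The wave incident on the slab has norm at least $\|v\|/2$, so Eq.~(\ref{transfer}) gives the first bound. The phase rule for the inner ports of the slab gives
\[
\av{\|v'\|^2}=\sum_{p\ge0}\av{\|t(\rho r)^pv\|^2},\qquad\av{\ln\|v'\|}\ge\av{\ln\|tv\|}.
\]
Since $t^\dagger t\le1-r^\dagger r$ and $\|\rho\|\le1$, the sum telescopes to at most $\|v\|^2$. This is the second bound.

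For the third we use Ullrich's inequality \cite{Ullrich}. It states that, for independent uniform phases $\theta_x$ and vectors $u_x$ in a Hilbert space,
\[
\av{\ln\Big\|\sum_xe^{i\theta_x}u_x\Big\|^2}\ge\ln\sum_x\|u_x\|^2-c_0 .
\]
Infinite sums reduce to finite ones by subharmonicity. Apply it to the phases of the inner ports, with $u_x=v_x\,t\delta_x$, and use the concavity of the logarithm with weights $|v_x|^2/\|v\|^2$.

The first two bounds limit the variance of $X$ by a constant $C_m$. Consider successive steps $X_1,X_2,\dots$, where each $v$ may depend on all layers attached before it. The maximal inequality for martingales shows that, with probability at least $1-C_m/(\delta^2n)$,
\begin{equation}
\sum_{i\le j}X_i\ge j[\ell_m(\eta)-c_0]-\delta n\qquad\text{for all }j\le n .
\label{lln}
\end{equation}

\section{Local diffusion at arbitrary disorder}
\label{local}

\subsection{Local diffusion equation}

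Send unit flux into every lead of the half-space. Because the lead phases are random, a plane wave and incoherent light produce the same mean intensities. Let $I_\pm(z)$ be the mean intensities on the directed bonds of layer $z$, and put $I=I_++I_-$. Then $I_+(0)=1$, and $\alpha=I_-(0)$ is the albedo. By the phase rule for all ports, $I$ is also the Laplace transform, with variable $\eta$, of the response to a pulse. So $\eta$ plays the role of $-i\omega$.

Unitarity of the nodes gives two equal expressions for the current through node layer $z$,
\[
J(z)=e^{-\eta/2}I_+(z-1)-e^{\eta/2}I_-(z-1)=e^{\eta/2}I_+(z)-e^{-\eta/2}I_-(z).
\]
With $\sigma=2\sinh(\eta/2)$ it follows that $J(z)-J(z+1)=\sigma I(z)$. Since $I$ decays at infinity for $\eta>0$,
\begin{equation}
J(z)=\sigma\sum_{n\ge z}I(n).
\label{J}
\end{equation}
As in Refs.~\onlinecite{TCZ,Payne,NY}, we define $D$ by Fick's law,
\begin{equation}
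D(z)=J(z)/\Delta(z),\qquad\Delta(z)=I(z-1)-I(z).
\end{equation}
The intensity then solves the local diffusion equation with a radiative boundary condition:
\begin{align}
&D(z+1)[I(z+1)-I(z)]-D(z)[I(z)-I(z-1)]=\sigma I(z),\qquad z\ge1,\nonumber\\
&I(0)+e^{-\eta/2}D(1)[I(0)-I(1)]=1+e^{-\eta}.
\label{diffusion}
\end{align}
So far this is only a rewriting. Its content lies in the properties of $D$.

\medskip
{\bf Theorem 1.} {\it Under (A1) and (A2), $I(z)$ is strictly decreasing, and for all $z\ge1$ and $0<\eta\le1$}
\begin{equation}
\max\left\{\frac{\Lambda^{-4z}}{44z},\ \frac{\eta}{\Lambda^2}\right\}\le D(z)<\infty .
\label{lower}
\end{equation}

In particular the extrapolation length $D(1)$ stays away from zero as $\eta\to0$, whether or not the bulk is localized.

\subsection{The intensity gradient as a sum of squares}

Let $b_z$ be a bond in layer $z$. Transposing all nodes exchanges source and detector, so $I(z)=\av{\|P_{\rm out}GP_{b_z}\|_2^2}$.

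The wave $\psi=G\delta_e$ obeys $\|\psi-\delta_e\|^2=\|U\psi\|^2=e^{-\eta}(\|\psi\|^2-\|P_{\rm out}\psi\|^2)$. Averaging over the global phase gives $\av{\psi(e)}=1$. Summing over the two directions of $b_z$, we find the Ward identity
\begin{equation}
2-e^{-\eta}I(z)=(1-e^{-\eta})\av{\|GP_{b_z}\|_2^2}.
\label{ward}
\end{equation}

Let $G'$ be the Green function with node layer $1$ deleted. It satisfies Eq.~(\ref{ward}) with $I(z-1)$ in place of $I(z)$. It is also the zeroth Taylor coefficient of $G$ in the common phase of that layer. Parseval's identity therefore gives
\begin{equation}
\Delta(z)=(e^\eta-1)\av{\|(G-G')P_{b_z}\|_2^2}
=(e^\eta-1)\sum_{n\ge0}\av{\|P_z(G-G')P_{b_n}\|_2^2}.
\label{squares}
\end{equation}
In the second form we have exchanged source and detector again, and used transverse homogeneity to move the transverse sum to layer $z$. The same manipulation gives
\begin{equation}
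\av{\|GP_{b_z}\|_2^2}=\sum_{n\ge0}\av{\|P_zGP_{b_n}\|_2^2}.
\label{exchange}
\end{equation}

\subsection{Bounds on the diffusion coefficient}

Applying Eq.~(\ref{transfer}) to the illuminating waves gives $I(z)\ge\Lambda^{-2}I(z-1)$, hence $I(z)\ge\Lambda^{-2z}$. The wave $G'P_{b_z}$ vanishes on layer $0$, so Eq.~(\ref{squares}) yields $\Delta(z)\ge(e^\eta-1)I(z)>0$. Moreover $D(z)\ge\sigma I(z)/I(z-1)\ge\eta\Lambda^{-2}$.

For a unit source in layer $n$, iterating Eq.~(\ref{transfer}) from the leads gives $\|P_z\psi\|\le\Lambda^z(\|P_{\rm out}\psi\|+1)$, and the term $1$ is absent if $n>z$. Now use $\Delta(z)\le(e^\eta-1)\av{\|GP_{b_z}\|_2^2}$, Eq.~(\ref{exchange}) and $I\le2$:
\[
\Delta(z)\le4\sigma\Lambda^{2z}\Big[\sum_{n\ge0}I(n)+2z+2\Big]\le4\Lambda^{2z}[J(z)+10z\sigma].
\]
Finally $\sigma\le\Lambda^{2z}J(z)$ by Eq.~(\ref{J}). This proves Theorem 1.

\section{Resonances of a deep bond}
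\label{resonances}

From now on we assume Eq.~(\ref{L}). Mean intensities in a localized medium are dominated by rare resonances \cite{Azbel}. We isolate them by averaging exactly over the phase of one bond. What remains is governed by typical configurations.

\subsection{Cutting a bond}

Fix a bond $b$ of the infinite network. For $k\ge1$, let $\mathcal M_k$ be the half-space in which $b$ lies in layer $k$. Thus $\mathcal M_k$ is $\mathcal M_{k-1}$ with one node layer added at the interface. Let $G_k$ be its Green function, and let $Q_k$ project on its lead layer.

Emit amplitudes $a\in\mathbb C^2$ on $b$, and absorb whatever returns to $b$. The resulting wave, the returning amplitudes and the escaping wave are obtained by applying to $a$ the operators
\[
W_k=[1-(1-P_b)U]^{-1}P_b,\qquad K_k=P_bUW_k,\qquad V_k=P_{\rm out}W_k .
\]
Here $K_k$ is a $2\times2$ matrix. Flux conservation reads
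\begin{equation}
\|a\|^2-\|K_ka\|^2=e^{-\eta}\|V_ka\|^2+(1-e^{-\eta})\|W_ka\|^2 .
\label{balance}
\end{equation}
In particular $\|K_k\|^2\le e^{-\eta}$.

Multiply both ports of $b$ by $w$. Then $G_kP_b$ becomes $(1-w^2K_k)^{-1}$ on $b$, and elsewhere
\begin{equation}
G_kP_b=wW_k(1-w^2K_k)^{-1}=\sum_{p\ge0}w^{2p+1}W_kK_k^p .
\label{series}
\end{equation}
By the phase rule, the entries of $W_k$ inherit the bound (\ref{L}). Consequently
\begin{equation}
\av{\|W_k\|^s}\le C,\qquad\av{\|Q_jW_k\|^s}\le Ce^{-\mu j/2}.
\label{Wbound}
\end{equation}
The typical escape rate is bounded in Appendix~\ref{appxi}: for each $\delta>0$,
\begin{equation}
{\rm Prob}\big(\|V_k\|^2>e^{-k/\xi+\delta k}\big)\to0\qquad\text{as }k\to\infty,\ \eta\to0 .
\label{Vbound}
\end{equation}

To compare two depths $k'<k$, let $f_\pm$ be the two components of $Q_{k'}W_ka$. The outer layers are passive, so $\|f_+\|\le\|f_-\|$. Inside $\mathcal M_{k'}$, the wave is the sum of the responses to $a$ and to the incoming wave $f_+$. The second response is contractive. Therefore
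\begin{equation}
\|V_{k'}a\|\le2\|f_-\|,\qquad\|(K_k-K_{k'})a\|\le\|f_-\| .
\label{compare}
\end{equation}

\subsection{Separation of the two resonances}

Put
\[
N=\xi\ln(1/\eta),\qquad k_0=\lceil\sqrt N\rceil .
\]
Below, $\eta\to0$, and ``with high probability'' refers to this limit. For $g\in(0,1)$ let $\mathcal E_g$ be the event that $|K_{k_0}(b_-,b_+)|\ge g$ and that, for all $k_0\le k\le N$,
\begin{equation}
\|W_k\|\le e^{\sqrt N},\qquad\|Q_{k_0}W_k\|+\|V_k\|\le e^{-c\sqrt N}.
\label{good}
\end{equation}
For small $c$, Eq.~(\ref{good}) holds with high probability, by Eq.~(\ref{Wbound}), Markov's inequality and a union bound.

The lowest-order term of $K_{k_0}(b_-,b_+)$ in the global phase is the direct backscattering amplitude of a node. So Eq.~(\ref{phase}) gives $\av{-\ln|K_{k_0}(b_-,b_+)|}\le C$. Since $\|K_{k_0}\|\le1$, we conclude that
\begin{equation}
{\rm Prob}(\mathcal E_g)\ge1-C/\ln(1/g)-o(1).
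\label{probE}
\end{equation}

On $\mathcal E_g$, Eqs.~(\ref{balance}) and (\ref{compare}) show that all $K_k$ with $k_0\le k\le N$ lie within $o(1)$ of one unitary matrix. The eigenvalues of a $2\times2$ unitary matrix differ by at least twice the modulus of an off-diagonal entry. We may therefore label the eigenvalues $\lambda_1(k),\lambda_2(k)$ of $K_k$ by proximity to those of $K_{k_0}$, and
\[
|\lambda_1(k)-\lambda_2(k')|\ge g\qquad\text{for all }k,k'\in[k_0,N].
\]
Let $a_j(k)$ be unit eigenvectors. Define the widths and the escape rates
\[
\Gamma_j(k)=1-|\lambda_j(k)|^2,\qquad y_j(k)=\|V_ka_j(k)\|^2 .
\]

Take $a=a_j(k)$ in Eq.~(\ref{compare}), and let $j'$ be the other label. By the Cayley--Hamilton theorem, the vector
\[
[K_{k'}-\lambda_{j'}(k')]a=[\lambda_j(k)-\lambda_{j'}(k')]a+(K_{k'}-K_k)a
\]
is parallel to $a_j(k')$. Its norm is at least $g/2$. Hence, for any linear map $A$,
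\begin{equation}
\|Aa_j(k')\|\le(2/g)\big(2\|Aa_j(k)\|+\|A\|\,\|f_-\|\big).
\label{A}
\end{equation}
With $A=V_{k'}$, Eq.~(\ref{compare}) gives
\begin{equation}
\|Q_{k'}W_ka_j(k)\|^2\ge(g/10)^2y_j(k').
\label{amplitude}
\end{equation}
Next take $A=V_k$ and $k-k'\le m$, with $m$ fixed. Then $\|f_-\|\le\Lambda^m\|V_ka_j(k)\|$, and $\Lambda^m\|V_k\|\le1$ for small $\eta$. Thus
\begin{equation}
y_j(k)\ge(g/6)^2\|V_ka_j(k')\|^2 .
\label{freeze}
\end{equation}

\subsection{Resonance widths}

We claim that for every $\delta>0$, on $\mathcal E_g$ and outside an event of vanishing probability,
\begin{equation}
y_j(k)\ge e^{-k/\xi-\delta N}\qquad(j=1,2;\ k_0\le k\le N).
\label{width}
\end{equation}

At $k=k_0$, the $b_-$ row of the eigenvalue equation gives $g|a(b_+)|\le2|a(b_-)|$, so $|a(b_-)|\ge g/3$. The transfer rule then gives $y_j(k_0)\ge(g/3)^2\Lambda^{-2k_0}=e^{-o(N)}$.

Choose $m$ so large that $[\ell_m-c_0-2\ln(6/g)]/m>-1/\xi-\delta/2$. The same inequality holds with $\ell_m(\eta)$ for small $\eta$. Let $k_i=k_0+im$, and let $X_{i+1}$ be the step (\ref{step}) from $k_i$ to $k_{i+1}$ with $v=V_{k_i}a_j(k_i)$. This $v$ depends only on $\mathcal M_{k_i}$. (Where the labels are ambiguous we use any fixed rule, and if $v=0$ we put $X_{i+1}=0$.) On $\mathcal E_g$, Eq.~(\ref{freeze}) says that
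\[
\ln y_j(k_{i+1})-\ln y_j(k_i)\ge X_{i+1}-2\ln(6/g).
\]
Equation~(\ref{lln}) now gives the claim at the points $k_i$. Between them, Eq.~(\ref{freeze}) and the first bound in Eq.~(\ref{step}) cost only a constant factor. This proves Eq.~(\ref{width}).

Fix $\varepsilon\in(0,1)$ and $\delta<\varepsilon/(4\xi)$. The absorption term in Eq.~(\ref{balance}) is at most $\eta e^{2\sqrt N}=e^{-N/\xi+2\sqrt N}$. It is negligible compared with Eq.~(\ref{width}) up to $N_1=\lfloor(1-\varepsilon/2)N\rfloor$. On the same event we therefore have
\begin{equation}
y_j(k)/2\le\Gamma_j(k)\le2y_j(k)\qquad(k_0\le k\le N_1).
\label{Gy}
\end{equation}

\section{Local diffusion in the localized medium}
\label{localized}

{\bf Theorem 2.} {\it Assume (A1), (A2) and Eq.~(\ref{L}). Let $N=\xi\ln(1/\eta)$ and $\varepsilon\in(0,1)$.

(a) As $\eta\to0$, $I(z)\to2$ uniformly for $z\le(1-\varepsilon)N$, and $I(z)\to0$ uniformly for $z\ge(1+\varepsilon)N$. Moreover $J(1)=[2+o(1)]\eta N$.

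(b) There is a constant $C$, depending only on the medium, such that for every $\gamma<1/\xi$ and all sufficiently small $\eta$,}
\begin{equation}
D(z)\le\frac C\varepsilon\,z^3e^{-\gamma z}\qquad\text{\it for all }1\le z\le(1-\varepsilon)N .
\label{upper}
\end{equation}

Taking $\eta\to0$ at fixed $z$, and then $\gamma\to1/\xi$, we obtain with Theorem 1 the static law
\begin{equation}
\frac{\Lambda^{-4z}}{44z}\le\liminf_{\eta\to0}D(z)\le\limsup_{\eta\to0}D(z)\le Cz^3e^{-z/\xi}.
\label{static}
\end{equation}
The threshold $1/\xi$ in (b) cannot be raised. Indeed, Theorem 1 gives $D\ge\Lambda^{-2}e^{-N/\xi}$ at every depth, including $z=\lfloor(1-\varepsilon)N\rfloor$ with $\varepsilon$ arbitrarily small.

\subsection{Intensity profile}

Equations~(\ref{series}), (\ref{phase}) and (\ref{ward}) give
\begin{equation}
I(k)=\Big\langle\sum_p\|V_kK_k^p\|_2^2\Big\rangle,\qquad
2-e^{-\eta}I(k)=\Big\langle(1-e^{-\eta})\sum_p\|W_kK_k^p\|_2^2\Big\rangle .
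\label{profile}
\end{equation}
By Eq.~(\ref{balance}), the quantities in brackets are bounded by $2e^\eta$ and by $2$, respectively.

Take $k=N_1$. On $\mathcal E_g$ the spectral projectors of $K_k$ have norm at most $2/g$. The second bracket then contains a quantity of size at most $Cg^{-2}\eta e^{2\sqrt N}/\min_j\Gamma_j(k)$. This tends to zero by Eqs.~(\ref{width}) and (\ref{Gy}). Letting $g\to0$ afterwards and using Eq.~(\ref{probE}), we get $I(N_1)\to2$.

The first sum in Eq.~(\ref{profile}) is at most $C\|V_k\|^2/\eta$. For $k=\lceil(1+\varepsilon)N\rceil$ this tends to zero in probability, by Eq.~(\ref{Vbound}). So $I(k)\to0$. Uniformity in both regions follows from the monotonicity of $I$.

Finally, Eq.~(\ref{Wbound}) gives $I(k)\le C\av{\min(1,\|V_k\|^2/\eta)}\le C\eta^{-s/2}e^{-\mu k/2}$. Depths beyond a fixed multiple of $N$ thus contribute $O(1)$ to $\sum_kI(k)$. Hence $\sum_kI(k)=[2+o(1)]N$, and Eq.~(\ref{J}) completes the proof of (a).

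\subsection{Exponential decay of the diffusion coefficient}

We bound the sum (\ref{squares}) from below. In its term $n=k$ we may identify $G$, $G'$ and $P_z$ with $G_k$, $G_{k-1}$ and $Q_{k-z}$. Averaging over the phase of $b$ gives
\begin{equation}
\Delta(z)\ge\eta\Big\langle\sum_{k=k_0+z}^{N_1}Y_k\Big\rangle,\qquad
Y_k=\sum_{p\ge0}\big\|Q_{k-z}(W_kK_k^p-W_{k-1}K_{k-1}^p)\big\|_2^2 .
\label{Y}
\end{equation}
Fix $g$, depending only on the medium, so that the right side of Eq.~(\ref{probE}) exceeds $3/4$ for small $\eta$. We work on the event where $\mathcal E_g$ and Eq.~(\ref{width}) hold and $\|V_{N_1}\|^2\le e^{-N_1/\xi+\delta N}$. It has probability at least $1/2$ and does not depend on $z$. Put $L_k=-\ln\Gamma_1(k)$.

{\it One term.} Apply the operator in $Y_k$ to $a_1(k)$. Write $\lambda=\lambda_1(k)$, $\nu_j=\lambda_j(k-1)$ and $f=Q_{k-z}W_ka_1(k)$. The result is $\lambda^pf-\nu_1^ph_1-\nu_2^ph_2$, with vectors $h_j$ independent of $p$.

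Let $B(\zeta)=\prod_j(\zeta-\nu_j)/(1-\bar\nu_j\zeta)$. The Taylor coefficients of $B(\zeta)/(1-\bar\lambda\zeta)$ have square sum $1/(1-|\lambda|^2)$. Summing our sequence against them removes $h_1$ and $h_2$ and leaves $fB(\lambda)/(1-|\lambda|^2)$. The Cauchy--Schwarz inequality gives
\[
Y_k\ge\|f\|^2|B(\lambda)|^2/\Gamma_1(k).
\]

The factor $j=2$ of $|B(\lambda)|$ is at least $g/2$. Call the other factor $\varrho$. The hyperbolic distance between $\lambda$ and $\nu_1$ in the unit disk is $2\,{\rm artanh}\,\varrho$. The function $\ln(1-|\zeta|^2)$ changes by at most this distance, so $|L_k-L_{k-1}|\le2\,{\rm artanh}\,\varrho$.

Put $\beta=1/[2(z+\xi)]$, and call $k$ active if $|L_k-L_{k-1}|>\beta$. An active $k$ has $\varrho\ge\beta/3$. Using Eqs.~(\ref{amplitude}) and (\ref{Gy}) for $\|f\|$, we find
\begin{equation}
Y_k\ge c\beta^2e^{L_k-L_{k-z}}\qquad\text{for active }k .
\label{active}
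\end{equation}
In words, a surface layer that changes the width of a deep resonance also changes its field at depth $z$, and there the field is exponentially larger than at the interface.

{\it Sum over terms.} We may assume $\gamma\ge3/(4\xi)$. Choose $\delta\le\varepsilon(1/\xi-\gamma)/9$.

Start at $k=N_1$ and move down while $k\ge k_0+z$, as follows. If $k$ is active, record it and jump to $k-z$. Otherwise step to $k-1$. The walk ends at some $k_*\in[k_0,k_0+z)$. Its length is $N'=N_1-k_*\ge\varepsilon N/3$, because $z\le(1-\varepsilon)N$.

On our event, Eq.~(\ref{Gy}) gives $L_{N_1}\ge N_1/\xi-\delta N-\ln2$ and $L_{k_*}\le k_*/\xi+\delta N+\ln2$. Hence
\[
L_{N_1}-L_{k_*}\ge N'/\xi-3\delta N\ge\gamma N' .
\]
The single steps contribute at most $\beta N'$ to this difference. The jumps $L_k-L_{k-z}$ therefore add up to at least $H=(\gamma-\beta)N'>0$. Their number $M$ satisfies $1\le M\le N'/z$. Since $M(e^{H/M}-1)$ decreases with $M$, Jensen's inequality gives
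\[
\sum_{\rm recorded}e^{L_k-L_{k-z}}\ge Me^{H/M}\ge\frac{N'}z\big(e^{(\gamma-\beta)z}-1\big)\ge c\,\frac{\varepsilon N}z\,e^{\gamma z}.
\]
In the last step we used $\gamma-\beta\ge1/(4\xi)$ and $\beta z\le1/2$.

Together with Eqs.~(\ref{Y}) and (\ref{active}), this yields $\Delta(z)\ge c\varepsilon\,\eta N\,z^{-3}e^{\gamma z}$. By (a), $J(z)\le J(1)\le3\eta N$. The factor $\eta N$ cancels in the ratio, and (b) follows.

\subsection{Static limit for a single channel}

For $d=1$ the static limit can be found exactly. Let the nodes be reciprocal, each with transmission probability $\tau\in(0,1)$. Then $1/\xi=\ln(1/\tau)$.

For a source deeper than $z$, the intensity in layer $z$ equals the escaping flux times a bounded function of the first $z$ nodes. As $\eta\to0$ this function tends to $2/T_z-1$. By the proof of (a), the phase-averaged escaping flux in Eq.~(\ref{profile}) tends to $2$ in probability throughout $k\le(1-\varepsilon)N$, and its mean summed over larger $k$ is $O(\varepsilon N)$. Equations~(\ref{ward}) and (\ref{exchange}) then give
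\[
I(0)-I(z)=2\eta N\big[\av{2/T_z-1}-1+o(1)\big].
\]
Also $J(z)=[2+o(1)]\eta N$. Landauer's composition law \cite{Landauer} gives $\av{2/T_z-1}=(2/\tau-1)^z$. Therefore
\begin{equation}
\lim_{\eta\to0}D(z)=D_0\,(2/\tau-1)^{1-z},\qquad D_0=\frac{\tau}{2(1-\tau)},
\label{oned}
\end{equation}
where $D_0$ is the incoherent diffusion constant.

The decay rate is close to $1/\xi$ for strong scattering and close to $2/\xi$ for weak scattering. Thus the static decay can be strictly faster than $e^{-z/\xi}$. The rate $1/\xi$ of Refs.~\onlinecite{TCZ,NY} refers to the opposite order of limits, in which $\eta=0$ and the sample length then diverges.

\subsection{CBS line shape and reflected pulses}

In a reciprocal medium let $r(x,x')$ be the reflection amplitude between two leads. The lead phases remove all correlations between these amplitudes except that of $r(x,x')$ with $r(x',x)$. Up to a constant background, the CBS line shape is therefore
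\[
\alpha_c(q)=\sum_x\av{|r(x,x')|^2}\cos[q\cdot(x-x')],
\]
averaged over $x'$. Here $q$ is the sum of the incident and outgoing transverse wave vectors.

Since $|r|\le1$, we have $\av{|r|^2}\le\av{|r|^s}\le Ce^{-\mu|x-x'|}$. So the rounding predicted in Ref.~\onlinecite{TLW} follows directly from Eq.~(\ref{L}). The height of the cone follows from Theorem 2(a) and $J(1)=e^{-\eta/2}-e^{\eta/2}\alpha$:
\begin{equation}
0\le\alpha_c(0)-\alpha_c(q)\le Cq^2,\qquad
\alpha_c(0)=\alpha=1-[2\xi+o(1)]\,\eta\ln\frac1\eta .
\label{cbs}
\end{equation}
The first bound is uniform in $\eta$. The formula for $\alpha$ does not require reciprocity.

Let $R(t)$ be the mean power reflected by the lossless medium $t$ steps after a unit pulse, so that $\alpha=\sum_tR(t)e^{-\eta t}$. Put $F(t)=\sum_{t'>t}R(t')$. Equation~(\ref{cbs}) says that $\sum_tF(t)e^{-\eta t}\sim2\xi\ln(1/\eta)$. Karamata's Tauberian theorem \cite{Feller} gives $\sum_{t<t_0}F(t)\sim2\xi\ln t_0$. Since $F$ is monotonic, $t_0F(t_0)=o(\ln t_0)$. Summation by parts then yields
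\begin{equation}
\sum_{t\le t_0}tR(t)\sim2\xi\ln t_0\qquad(t_0\to\infty).
\end{equation}
This is the law $R(t)\simeq2\xi/t^2$ in logarithmic mean, in every dimension.

\section{Conclusions}
\label{conclusion}

For external illumination, local diffusion remains meaningful far beyond the perturbative region. Its coefficient is positive at any disorder and is not driven to zero at the interface. In a localized half-space it decays exponentially. The length that bounds this decay also fixes the penetration depth and the albedo, and it is the one obtained from the typical transmission of a slab. For reciprocal bars, the geometry of Ref.~\onlinecite{Tian}, and for strong backscattering in any dimension, no unproved assumption enters.

The scope of these statements should be kept in mind. They concern the network model, not the continuum Helmholtz equation, and real values of $\eta$. They say nothing about internal sources. For $d>1$ we have bounded the limit points of the static coefficient, but have not shown that they coincide or found their exact decay rate. Equation~(\ref{oned}) shows that this rate is not determined by $\xi$ in the simple way $e^{-z/\xi}$. The profile at the mobility edge remains open. Since Eq.~(\ref{squares}) holds at any disorder, it may serve as a starting point there.

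\appendix

\section{Proof of Eqs.~(\ref{xi}) and (\ref{Vbound})}
\label{appxi}

Equation~(\ref{step}) gives $\ell_{n+m}\ge\ell_n+\ell_m-c_0$. By Fekete's lemma the limit (\ref{xi}) exists, and
\begin{equation}
\ell_n(\eta)\le\ell_n\le-n/\xi+c_0 .
\label{fekete}
\end{equation}
The limit is finite because $T_n\ge\Lambda^{-2n}$. It is positive because $\ell_n(\eta)\le(2/s)\ln\langle T_n^{s/2}\rangle\le C-cn$.

Let $n\to\infty$ and $\eta\to0$. Equation~(\ref{lln}) with large $m$ shows that $\ln T_n\ge-n/\xi-\delta n$ with probability tending to one, for each $\delta>0$. As $T_n\ge\Lambda^{-2n}$, the negative part of $\ln T_n+n/\xi$ has mean $o(n)$. By Eq.~(\ref{fekete}), so does the positive part. Thus
\begin{equation}
n^{-1}\ln T_n\to-1/\xi\quad\text{in probability}.
\label{selfaverage}
\end{equation}

We next control many input leads at once, by an argument of the kind used in first-passage percolation. Add $m=\lceil\delta n\rceil$ node layers on the input side of the slab, and illuminate one lead of the enlarged slab. Paths that cross each added layer once reach a patch of side about $2m$ on the original slab. Let $T^*$ be the largest $T_n(x)$ over the leads $x$ of this patch.

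Hold the original slab fixed. Close the added ports that are not on one such path to the best lead, and take the lowest order in the common phase of the remaining added ports. The phase rule shows that $Z=\ln(T_{n+m}/T^*)$ has conditional mean at least $-C_1m$, where $C_1=1+2\ln(1/\kappa)$. Also $Z\le C_2n$, where $C_2=2\ln\Lambda$. Hence $Z\ge-2C_1m$ with conditional probability at least $C_1m/(2C_1m+C_2n)\ge c\delta$. By Eq.~(\ref{selfaverage}),
\[
{\rm Prob}\big(T^*>e^{-n/\xi+3C_1m}\big)\le(c\delta)^{-1}\,{\rm Prob}\big(T_{n+m}>e^{-n/\xi+C_1m}\big)\to0 .
\]
For fixed $A$, a bounded number of patches covers the region $|x|\le An$. The same bound therefore holds for the maximum of $T_n(x)$ over that region.

Finally, let $a$ be either basis vector of $\mathbb C^2$. Let $u_x$ be the amplitudes of $W_na$ that move toward the interface in the layer of $b$, with $x$ measured from $b$. They are the input of the slab between $b$ and the leads, so
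\[
\|V_na\|\le\Big[\max_{|x|\le An}T_n(x)\Big]^{1/2}\sum_x|u_x|+\sum_{|x|>An}|u_x| .
\]
By Eq.~(\ref{L}), the first sum has a bounded moment of order $s$, and the second has moment at most $Ce^{-\mu An/2}$. For large $A$ they are below $e^{\delta n}$ and $e^{-n/\xi}$, respectively, with probability tending to one. Since $\delta$ is arbitrary, Eq.~(\ref{Vbound}) follows.

\section{Two classes of localized media}
\label{apploc}

Localization is known in closely related settings \cite{Joye}. We give short proofs for the present model, following the fractional-moment method \cite{AM}.

An $n\times n$ contraction $K$ satisfies $\|(1-\zeta K)^{-1}\|\le2^{n-1}/|\det(1-\zeta K)|$ for $|\zeta|=1$. Factorizing the determinant and using H\"older's inequality, we find
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\,\|(1-e^{i\theta}K)^{-1}\|^s\le A_n\qquad\text{for }s\le1/(2n),
\label{apriori}
\end{equation}
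with $A_n$ independent of $K$. Now multiply both ports of every bond in a finite set by $w$. As in Eq.~(\ref{series}), the diagonal block of $G$ on this set takes the form $(1-w^2K)^{-1}$. So Eq.~(\ref{apriori}) applies to its average over $\arg w$.

{\it Strong backscattering.} Suppose that all off-diagonal entries of $S$ have modulus at most $\epsilon_0$. Fix $b'$ and put $h(b)=\av{\|P_{b'}GP_b\|^{1/4}}$. For $b\ne b'$, decomposing at the last visit to $b$ gives
\[
P_{b'}GP_b=\sum_{b''}(P_{b'}G^{(b)}P_{b''})(P_{b''}UP_b)(P_bGP_b).
\]
Here $b''$ runs over the other bonds adjacent to $b$, and $G^{(b)}$ has the ports of $b$ closed. Only the last factor has a norm that depends on the phase of $b$. Equations~(\ref{apriori}) and (\ref{phase}) give
\[
h(b)\le A_2\epsilon_0^{1/4}\sum_{b''}h(b''),\qquad h(b')\le A_2 .
\]
The function $h$ is bounded for each $\eta>0$. Iteration therefore proves Eq.~(\ref{L}) whenever $2^{d+1}A_2\epsilon_0^{1/4}<1$.

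{\it Reciprocal bars.} Let there be $n_b$ bonds per layer. Let $t_n$ and $r_n$ be the transmission and reflection matrices of a slab of $n$ layers. Add a layer on the far side, and give its inner ports independent phases $w_x$. By reciprocity, the coefficient of $w_x^2$ in $r_{n+1}$ is $\rho_{xx}\,t_n^T\delta_x\delta_x^Tt_n$, where $\rho$ is the reflection matrix of the new layer. Parseval's identity, (A2) and the Cauchy--Schwarz inequality give
\[
\av{\|r_{n+1}\|_2^2}\ge\av{\|r_n\|_2^2}+e^{-\eta}\kappa^2n_b^{-1}\av{\|t_n\|_2^2}^2 .
\]
But $\|r_n\|_2^2\le n_b$. Hence $\av{\|t_n\|_2^2}$ falls below any given positive number at some $n\le n_0$, with $n_0$ independent of $\eta$.

Take $s=1/(4n_b)$. The composition law for two slabs and Eq.~(\ref{apriori}) give
\[
\av{\|t_{n+m}\|^s}\le A_{n_b}\av{\|t_n\|^s}\av{\|t_m\|^s}.
\]
So $\av{\|t_n\|^s}$ decays exponentially, uniformly in $\eta$.

In the infinite bar, decompose at the last visit to layer $0$ and the first subsequent visit to layer $n$. This gives $P_nGP_0=(P_nG^{(0)}P_n)\,t_n\,(P_0GP_0)$, where $G^{(0)}$ has the ports of layer $0$ closed. Average first over the common phase of layer $0$, and then over that of layer $n$. We obtain $\av{\|P_nGP_0\|^s}\le A_{2n_b}^2\av{\|t_n\|^s}$, which proves Eq.~(\ref{L}).

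\begin{thebibliography}{99}
\bibitem{John} S. John, Phys. Rev. Lett. {\bf 53}, 2169 (1984); P. W. Anderson, Philos. Mag. B {\bf 52}, 505 (1985).
\bibitem{TLW} B. A. van Tiggelen, A. Lagendijk, and D. S. Wiersma, Phys. Rev. Lett. {\bf 84}, 4333 (2000).
\bibitem{ST} S. E. Skipetrov and B. A. van Tiggelen, Phys. Rev. Lett. {\bf 92}, 113901 (2004); {\bf 96}, 043902 (2006).
\bibitem{White} B. White, P. Sheng, Z. Q. Zhang, and G. Papanicolaou, Phys. Rev. Lett. {\bf 59}, 1918 (1987); M. Titov and C. W. J. Beenakker, Phys. Rev. Lett. {\bf 85}, 3388 (2000). For recent work on reflection in one dimension see Y. V. Fyodorov, arXiv:2608.15562.
\bibitem{Payne} B. Payne, A. Yamilov, and S. E. Skipetrov, Phys. Rev. B {\bf 82}, 024205 (2010); A. G. Yamilov {\it et al.}, Phys. Rev. Lett. {\bf 112}, 023904 (2014).
\bibitem{Tian} C. Tian, Phys. Rev. B {\bf 77}, 064205 (2008).
\bibitem{CS} N. Cherroret and S. E. Skipetrov, Phys. Rev. E {\bf 77}, 046608 (2008).
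\bibitem{TCZ} C. Tian, S.-K. Cheung, and Z.-Q. Zhang, Phys. Rev. Lett. {\bf 105}, 263905 (2010).
\bibitem{Huang} Y. Huang, C. Tian, V. A. Gopar, P. Fang, and A. Z. Genack, arXiv:1912.11242.
\bibitem{Gazaryan} Y. L. Gazaryan, Sov. Phys. JETP {\bf 29}, 996 (1969); W. Kohler and G. C. Papanicolaou, J. Math. Phys. {\bf 14}, 1733 (1973); V. I. Klyatskin and A. I. Saichev, Sov. Phys. Usp. {\bf 35}, 231 (1992).
\bibitem{NY} P. Neupane and A. G. Yamilov, arXiv:1505.02133.
\bibitem{network} B. Shapiro, Phys. Rev. Lett. {\bf 48}, 823 (1982); I. Edrei, M. Kaveh, and B. Shapiro, Phys. Rev. Lett. {\bf 62}, 2120 (1989).
\bibitem{BK} R. Berkovits and M. Kaveh, Phys. Rev. B {\bf 36}, 9322 (1987).
\bibitem{Herman} M. R. Herman, Comment. Math. Helv. {\bf 58}, 453 (1983).
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. {\bf 157}, 245 (1993).
\bibitem{Joye} A. Joye, arXiv:math-ph/0411068; E. Hamza, A. Joye, and G. Stolz, arXiv:0903.0028; A. Joye, A. Schaefer, and S. Warzel, arXiv:2602.12760.
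\bibitem{Ullrich} D. C. Ullrich, Bull. Amer. Math. Soc. {\bf 18}, 52 (1988).
\bibitem{Azbel} M. Ya. Azbel, Phys. Rev. B {\bf 28}, 4106 (1983).
\bibitem{Landauer} R. Landauer, Philos. Mag. {\bf 21}, 863 (1970).
\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971), Sec. XIII.5.
\end{thebibliography}

\end{document}
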